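\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{C}P^{1}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PSL}{\mathrm{PSL}_{2}}

\begin{document}

\title{Splitting, flat twists, and generalized K\"ahler structures which are not deformations of K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask whether every compact generalized K\"ahler manifold with exact torsion comes from K\"ahler geometry. We show that its holomorphic data do: up to a holomorphic $B$-field, they consist of a K\"ahler manifold, a splitting of its universal cover into two factors, and a Poisson structure on each factor. We use the splitting to construct a deformation invariant, and show that the generalized K\"ahler structure itself need not be a deformation of a K\"ahler structure. In every even dimension at least six there are closed manifolds with arbitrarily many deformation classes of generalized K\"ahler structures which have exact torsion and contain no structure with zero torsion.
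\end{abstract}

\tableofcontents

\section{Introduction}

A generalized K\"ahler structure is a Riemannian metric $g$ together with two compatible complex structures $I$ and $J$, whose torsion $3$-forms are closed and opposite. For the ordinary, untwisted Courant bracket, the torsion $H$ is exact. This is the setting in which Cort\'es and David \cite{CD} adapted Swann's twist \cite{swann} to generalized geometry, in order to produce new generalized K\"ahler manifolds from old ones. They point out that their four-dimensional examples are not of symplectic type. Their work leads to a basic global question: how far from K\"ahler geometry can a compact generalized K\"ahler manifold with exact torsion be?

The main constructions of compact examples, due to Hitchin \cite{hitchin-dp} and Goto \cite{goto}, deform a K\"ahler structure in the direction of a holomorphic Poisson tensor. Apostolov and Gualtieri \cite{AG} found a second source of examples, on complex surfaces with split tangent bundle. In the converse direction, Streets \cite{streets} recently proved that on a K\"ahler Calabi--Yau manifold the generalized K\"ahler structures with fixed Poisson tensor and spinor classes form a contractible space. One might therefore expect every compact generalized K\"ahler structure with exact torsion to be a deformation of one with $H=0$. The condition $H=0$ means that $(g,I)$ and $(g,J)$ are both K\"ahler. Our main result is that this expectation is false.

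\begin{thm}\label{main}
For any $n\geq 3$ and $k\geq 1$ there is a projective manifold $B$ of complex dimension $n-1$ such that $M=B\times S^{2}$ carries $k$ generalized K\"ahler structures with exact torsion, with the following properties.

i) None of them can be deformed, through generalized K\"ahler structures, to a structure with $H=0$.

ii) No two of them are deformation equivalent, even up to diffeomorphisms of $M$.
\end{thm}

The deformations in this statement are unrestricted: $g$, $I$, $J$ and the Poisson tensor may all vary, and the torsion is not assumed to stay exact. To our knowledge these are the first compact examples with exact torsion for which i) is known.

The examples are flat $\PP$-bundles, and the generalized K\"ahler structures on them are easy to write down; over a curve they occur in \cite{AG}. What has to be proved is that the flat structure survives every deformation. It is defined by $J$ only as long as $I$ and $J$ commute, and a deformation may destroy this property. We recover it from the following general theorem. Here $\mathcal E$ is the holomorphic Courant algebroid of the generalized K\"ahler structure and $\cJ$ is the holomorphic generalized complex structure which $J$ induces on $\mathcal E$ (see Section \ref{manin}).

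\begin{thm}\label{structure}
Let $(M,g,I,J)$ be a compact connected generalized K\"ahler manifold with exact torsion. Then $X=(M,I)$ admits a K\"ahler metric. Its holomorphic tangent bundle is a direct sum $T=T_{+}\oplus T_{-}$ of involutive holomorphic subbundles, with projections $P_{\pm}$, and there is an isomorphism $\mathcal E\cong T\oplus T^{*}$ with the standard holomorphic Courant algebroid in which
\begin{equation}\label{normal}
\cJ=\left(\begin{array}{cc} i(P_{+}-P_{-}) & \sigma_{+}+\sigma_{-}\\ 0 & -i(P_{+}-P_{-})^{*}\end{array}\right).
\end{equation}
Here $\sigma_{\pm}\in H^{0}(X,\Lambda^{2}T_{\pm})$ are Poisson tensors. The universal cover of $X$ is a product $Y_{+}\times Y_{-}$, with factors tangent to $T_{+}$ and $T_{-}$, and $\sigma_{\pm}$ comes from $Y_{\pm}$.
\end{thm}

Two recent theorems enter its proof: the K\"ahler criterion of Chen and Zheng \cite{CZ}, and the solution \cite{split} of Beauville's splitting conjecture for two summands. The second is used only for the last sentence of Theorem \ref{structure}, and Theorem \ref{main} does not depend on it.

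These results fall short of a classification up to deformation. In particular, we do not decide whether structures of symplectic type are always deformations of K\"ahler structures (see Remark \ref{open}).

The paper is organized as follows. Section \ref{prelim} fixes conventions and states the results which we quote. In Section \ref{volume} we show that exact torsion bounds the volume in an Aeppli class, so that the criterion of \cite{CZ} applies. In Section \ref{splitting} we attach to the generalized K\"ahler structure a canonical holomorphic endomorphism of $T$ and prove Theorem \ref{structure}. In Section \ref{flat} we define flat twists and determine exactly when they can be deformed to structures with $H=0$ (see Theorem \ref{criterion}). In Section \ref{examples} we apply this to arithmetic lattices and prove Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

All manifolds are smooth and connected, of real dimension $2n\geq 4$ when they carry a generalized K\"ahler structure. We write $d^{c}=i(\dbar-\partial)$. For a complex manifold $X$, we denote by $T$ and $T^{*}$ its holomorphic tangent and cotangent bundles. We call $X$ K\"ahler if it admits some K\"ahler metric.

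\subsection{Generalized K\"ahler geometry}\label{manin}

{\bf Generalized K\"ahler structures.} We use the bi-Hermitian description \cite{gualtieri}. A generalized K\"ahler structure on $M$ is a triple $(g,I,J)$, where $I$ and $J$ are $g$-orthogonal complex structures whose fundamental forms satisfy
\begin{equation}\label{gk}
H:=d^{c}_{I}\omega_{I}=-d^{c}_{J}\omega_{J},\qquad dH=0.
\end{equation}
In particular $\omega_{I}$ is pluriclosed, that is, $\partial\dbar\omega_{I}=0$. If $H$ is exact, a choice of primitive gives a generalized K\"ahler structure for the untwisted Courant bracket, as in \cite{CD}. Up to a $B$-field, this structure is of symplectic type exactly when $I+J$ or $I-J$ is invertible. For fixed $I$ and $J$, the conditions on $g$ are linear, so the admissible metrics form a convex set.

A {\it deformation} is a smooth family $(g_{t},I_{t},J_{t})$, $t\in[0,1]$, of generalized K\"ahler structures on $M$. After reparametrization we may take it constant near the endpoints and extend it to $t\in\R$.

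\medskip\noindent
{\bf The holomorphic Courant algebroid.} Let $X=(M,I)$. We use the following theorem of Gualtieri \cite{gualtieri} (see also \cite[Theorem 1.6]{AGJ}). The bundle $\mathcal E=(TM)^{\C}$, with a constant multiple of $g$ as its pairing, is an exact holomorphic Courant algebroid over $X$. Its anchor is the projection $\mathrm{pr}^{1,0}$, and $g$ identifies the kernel $T^{0,1}M$ of the anchor with $T^{*}$. In the resulting smooth splitting $\mathcal E=T\oplus T^{*}$, the holomorphic structure is the standard one twisted by $c\,\partial\omega_{I}$, for a universal constant $c\neq 0$. The bracket of holomorphic sections is given by the usual formula
$$
[Y+\xi,Z+\zeta]=[Y,Z]+\mathcal L_{Y}\zeta-i_{Z}d\xi .
$$
The two eigenbundles of $J$ are holomorphic Dirac structures in $\mathcal E$. Equivalently, $J$ defines a holomorphic orthogonal endomorphism $\cJ$ of $\mathcal E$, with $\cJ^{2}=-1$ and vanishing Nijenhuis tensor. The map $\mathrm{pr}^{1,0}\circ\cJ:T^{*}\rightarrow T$ is a constant multiple of Hitchin's holomorphic Poisson tensor \cite{hitchin}, the $(2,0)$-part of $[I,J]g^{-1}$. We denote it by $\sigma$.

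Suppose that $\beta$ is a $(2,0)$-form with
\begin{equation}\label{beta}
\partial\beta=0,\qquad \dbar\beta=c\,\partial\omega_{I}.
\end{equation}
We fix the sign of $c$ so that the graph of $\beta$ is then a holomorphic splitting of $\mathcal E$. It identifies $\mathcal E$ with the standard holomorphic Courant algebroid $T\oplus T^{*}$.

\subsection{Results which we quote}

\begin{thm}[Chen--Zheng {\cite[Theorem 1]{CZ}}]\label{cz}
Let $X$ be a compact complex manifold of dimension $n\geq 2$, with a pluriclosed metric $\omega$. Suppose that $\int_{X}(\omega')^{n}$ is bounded as $\omega'$ ranges over the positive forms $\omega+(d\gamma)^{1,1}$, where $\gamma$ is a smooth real $1$-form. Then $X$ is K\"ahler.
\end{thm}

\begin{thm}[\cite{split}]\label{beauville}
If the tangent bundle of a compact K\"ahler manifold is a direct sum of two involutive holomorphic subbundles, then its universal cover is a product whose factors are tangent to these subbundles.
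\end{thm}

We also use Bott's vanishing theorem \cite{bott}: if $D\subset T$ is an involutive holomorphic subbundle of corank $q$, then $c_{1}(T/D)^{q+1}=0$ in real cohomology.

\section{Exact torsion and volume}\label{volume}

\begin{prop}\label{kahler}
Let $X$ be a compact complex manifold of dimension $n\geq 2$, with a pluriclosed metric $\omega$. Then $X$ is K\"ahler if and only if $d^{c}\omega$ is exact.
\end{prop}

The ``only if'' part is the $\partial\dbar$-lemma. For the converse we use the Hodge decomposition of twisted cohomology on a pluriclosed manifold, which is due to Cavalcanti \cite{cavalcanti}. We derive it in a form which shows that the Hodge norm depends only on the Aeppli class of $\omega$.

Put $\Omega=-i\omega$, $\theta=\partial\Omega$ and $\dd=d+\theta\wedge$. Since $d\theta=0$, we have $\dd^{2}=0$. Let $V=\ker\dd/\mathrm{im}\,\dd$. Let $\dagger$ be the conjugate-linear anti-automorphism of the exterior algebra which fixes real $1$-forms. Then $\Omega^{\dagger}=\Omega$, $d\Omega=\theta+\theta^{\dagger}$, and $d(\eta^{\dagger})=(-1)^{l}(d\eta)^{\dagger}$ for an $l$-form $\eta$. Hence, for forms $\xi$, $\eta$ of degrees $k$, $l$,
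\begin{equation}\label{stokes}
d\left(\xi\wedge\eta^{\dagger}\wedge e^{\Omega}\right)=\left(\dd\xi\wedge\eta^{\dagger}+(-1)^{k+l}\xi\wedge(\dd\eta)^{\dagger}\right)\wedge e^{\Omega}.
\end{equation}
Define a pointwise Hermitian form, and its integral, by
$$
(\xi,\eta)\,\frac{\omega^{n}}{n!}=i^{n}\left[\xi\wedge\eta^{\dagger}\wedge e^{\Omega}\right]_{2n},\qquad h(\xi,\eta)=\int_{X}(\xi,\eta)\,\frac{\omega^{n}}{n!}.
$$
By (\ref{stokes}), $\dd$ is symmetric with respect to $h$. So $h$ descends to $V$.

Choose a local coframe with $\Omega=\sum e_{j}\wedge\bar e_{j}$, and put $u_{j}=e_{j}\wedge\bar e_{j}-1$. The products $m_{1}\wedge\dots\wedge m_{n}$, with $m_{j}\in\{1,e_{j},\bar e_{j},u_{j}\}$, form a basis of the exterior algebra. For $n=1$ this basis is orthogonal, with square norms $1,1,-1,-1$. In general $(\cdot,\cdot)$ is the tensor product of these forms. So the basis is orthogonal, and a product with exactly $k$ factors of the type $\bar e_{j}$ or $u_{j}$ has square norm $(-1)^{k}$. Let $U^{k}$ be the span of such products. Then
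$$
F_{k}:=\bigoplus_{j\leq k}U^{j}=\bigoplus_{q\leq k}\Lambda^{*,q},\qquad U^{k}=F_{k}\cap F_{k-1}^{\perp},
$$
so $U^{k}$ does not depend on the coframe. Changing the sign of $(\cdot,\cdot)$ on the $U^{k}$ with $k$ odd gives a positive definite inner product. Adjoints and norms below refer to this product. The {\it Hodge norm} of a class in $V$ is the $L^{2}$-norm of its harmonic representative.

\begin{lem}\label{hodge}
The Laplacian $\dd\dd^{*}+\dd^{*}\dd$ preserves each $\Gamma(U^{k})$. The Hodge norm on $V$ is determined by $h$ and by the subspaces $F_{k}V$ of classes which have a closed representative in $F_{k}$.
\end{lem}

\begin{proof}
The operator $\dd$ maps $\Gamma(F_{k})$ into $\Gamma(F_{k+1})$, so it raises the $U$-degree by at most one. Being $h$-symmetric, it also lowers the degree by at most one, and
$$
\dd=\delta+D-\delta^{*},
$$
where $\delta$ has degree one and $D=D^{*}$ has degree zero. Thus $\dd^{*}=2D-\dd$. The components of degree $\pm1$ of $\dd^{2}=0$ say that $D$ anticommutes with $\delta$ and $\delta^{*}$. Therefore
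$$
\dd\dd^{*}+\dd^{*}\dd=2(\dd D+D\dd)=4D^{2},
$$
which preserves the degree.

The Laplacian is elliptic, since $\dd$ has the symbol of $d$. So $V=\bigoplus V^{k}$, where $V^{k}$ is the space of harmonic sections of $U^{k}$. The harmonic projection preserves the degree, and hence $F_{k}V=\bigoplus_{j\leq k}V^{j}$. It follows that $V^{k}$ is the $h$-orthogonal complement of $F_{k-1}V$ in $F_{k}V$. The square of the Hodge norm of $v=\sum v_{k}$ is $\sum(-1)^{k}h(v_{k},v_{k})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kahler}]
Let $\omega'=\omega+(d\gamma)^{1,1}>0$, and mark by a prime the objects associated to $\omega'$. Put $a=-i\gamma$ and $b=\partial a^{1,0}$. Then
$$
\Omega+da=b+\Omega'+b^{\dagger},\qquad \theta'=\theta-db .
$$
So the exterior product with $e^{b}$ intertwines $\dd$ and $\dd'$. It preserves every $F_{k}$, because $b$ has type $(2,0)$. If $\xi$ and $\eta$ are $\dd$-closed, then $\xi\wedge\eta^{\dagger}\wedge e^{\Omega}$ is closed by (\ref{stokes}). By Stokes' theorem,
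$$
h'(e^{b}\xi,e^{b}\eta)=i^{n}\int_{X}\xi\wedge\eta^{\dagger}\wedge e^{\Omega+da}=h(\xi,\eta).
$$
By Lemma \ref{hodge}, $e^{b}:V\rightarrow V'$ preserves the Hodge norms.

Assume that $d^{c}\omega$ is exact. Then $\theta=-dC$ for a complex $2$-form $C$, and $\dd e^{C}=0$. Let $\chi$ be the harmonic representative, for $\omega'$, of the class $[e^{b+C}]\in V'$. A $\dd'$-exact form has no component of degree zero. So the component of degree zero of $\chi$ is the constant $1$. This component is the sum, with signs, of the coefficients of $\chi$ along the $2^{n}$ basis elements with all $m_{j}\in\{1,u_{j}\}$. Hence $|\chi|^{2}\geq 2^{-n}$ at every point, and
$$
\int_{X}\frac{(\omega')^{n}}{n!}\leq 2^{n}\left\|[e^{b+C}]\right\|^{2}_{V'}=2^{n}\left\|[e^{C}]\right\|^{2}_{V}.
$$
The right hand side does not depend on $\omega'$, and Theorem \ref{cz} applies.
\end{proof}

\begin{cor}\label{persist}
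Let $(g_{t},I_{t},J_{t})$ be a deformation on a compact manifold $M$. If $H_{0}$ is exact, then for every $t$ the form $H_{t}$ is exact and $(M,I_{t})$ is K\"ahler.
\end{cor}

\begin{proof}
By Proposition \ref{kahler} the two conditions are equivalent. The first is closed in $t$. The second is open, by the stability theorem of Kodaira and Spencer \cite{KS}.
\end{proof}

\section{The holomorphic splitting}\label{splitting}

In this section $(M,g,I,J)$ is a compact generalized K\"ahler manifold with exact torsion. By Proposition \ref{kahler}, $X=(M,I)$ is K\"ahler. In particular, all holomorphic forms on $X$ are closed.

\subsection{A canonical endomorphism}

Equation (\ref{beta}) has a unique $\partial$-exact solution. Indeed, let $G$ be the Green operator of an auxiliary K\"ahler metric. The form $\partial\omega_{I}$ is $\dbar$-exact by the $\partial\dbar$-lemma, so
\begin{equation}\label{green}
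\beta=c\,\dbar^{*}G\,\partial\omega_{I}=-c\,\partial\dbar^{*}G\,\omega_{I}
\end{equation}
is a solution. The difference of two $\partial$-exact solutions is holomorphic and $\partial$-exact, and hence zero. In the holomorphic splitting of $\mathcal E$ defined by $\beta$, write
$$
\cJ=\left(\begin{array}{cc} N & \sigma\\ \eta & -N^{*}\end{array}\right).
$$
Here $N$ is a holomorphic endomorphism of $T$ and $\eta$ is a holomorphic $2$-form. Explicitly, $N=\mathrm{pr}^{1,0}\circ J\circ s$, where $s(Y)=Y+i_{Y}\beta$ and $i_{Y}\beta$ is viewed in $T^{0,1}M$. The relation $\cJ^{2}=-1$ reads
\begin{equation}\label{algebra}
N^{2}+\sigma\eta=-1,\qquad N\sigma=\sigma N^{*},\qquad \eta N=N^{*}\eta .
\end{equation}
Since $X$ is compact, the characteristic polynomial of $N$ is constant. Thus $T=\bigoplus_{\lambda}E_{\lambda}$, where the generalized eigenspaces $E_{\lambda}$ of $N$ are holomorphic subbundles. We identify $E_{\lambda}^{*}$ with the corresponding summand of $T^{*}$.

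\begin{lem}\label{eigen}
i) Any sum of the bundles $E_{\lambda}$ is involutive.

ii) If $\lambda\neq\pm i$, then $E_{\lambda}$ has even rank and $c_{1}(E_{\lambda})=0$.

iii) In a deformation, $N_{t}$ depends smoothly on $t$.

iv) If $IJ=JI$, then $N=J|_{T}$.

v) If $H=0$, then the bundles $E_{\lambda}$ are parallel and mutually orthogonal for $g$.
\end{lem}

\begin{proof}
For i) we compute the Nijenhuis tensor of $N$, as in \cite{crainic}. Let $Y$, $Z$ be local holomorphic vector fields. The cotangent part of $[\cJ Y,Z]+[Y,\cJ Z]$ is
$$
\mathcal L_{Y}i_{Z}\eta-i_{Z}d\,i_{Y}\eta=i_{[Y,Z]}\eta+i_{Z}i_{Y}d\eta=i_{[Y,Z]}\eta .
$$
So the tangent part of the equation
$$
[\cJ Y,\cJ Z]-[Y,Z]-\cJ\left([\cJ Y,Z]+[Y,\cJ Z]\right)=0
$$
is
$$
[NY,NZ]-N\left([NY,Z]+[Y,NZ]\right)-(1+\sigma\eta)[Y,Z]=0 .
$$
By (\ref{algebra}), this says that $N$ has vanishing Nijenhuis tensor. The same then holds for any polynomial in $N$ with constant coefficients, and in particular for the spectral projection onto a sum of the $E_{\lambda}$. The image of a projection with vanishing Nijenhuis tensor is involutive. This proves i).

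By (\ref{algebra}), $\eta$ maps $E_{\lambda}$ to $E_{\lambda}^{*}$ and $\sigma$ maps $E_{\lambda}^{*}$ to $E_{\lambda}$. If $\lambda\neq\pm i$, then $\sigma\eta=-1-N^{2}$ is invertible on $E_{\lambda}$. So $\eta$ is a non-degenerate $2$-form on $E_{\lambda}$, which gives ii).

By Corollary \ref{persist}, all members of a deformation are K\"ahler. Locally in $t$, we can choose the auxiliary K\"ahler metrics smoothly. The Hodge numbers are constant, so the Green operators depend smoothly on $t$ (see \cite{KS}). Claim iii) follows from (\ref{green}) and the formula for $N$.

If $I$ and $J$ commute, then $J$ preserves $T^{1,0}M$ and $T^{0,1}M$, which gives iv). If $H=0$, then $I$ and $J$ are parallel and $\beta=0$. So $N=\mathrm{pr}^{1,0}\circ J|_{T}$ is parallel and skew-Hermitian, which gives v).
\end{proof}

\subsection{The normal form}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $T_{-}=E_{-i}$ and $T_{+}=\bigoplus_{\lambda\neq-i}E_{\lambda}$. Both are involutive by Lemma \ref{eigen}. By (\ref{algebra}), $\sigma=\sigma_{+}+\sigma_{-}$ with $\sigma_{\pm}\in H^{0}(X,\Lambda^{2}T_{\pm})$, and $\cJ$ preserves the two bundles $T_{\pm}\oplus T_{\pm}^{*}$. Let $L_{+}$ be the $i$-eigenbundle of $\cJ$ in $T_{+}\oplus T_{+}^{*}$, and let $L_{-}$ be its $(-i)$-eigenbundle in $T_{-}\oplus T_{-}^{*}$. They are maximal isotropic in these two bundles.

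A covector $\xi\in L_{\pm}$ satisfies $N^{*}\xi=\mp i\xi$. As $\mp i$ is not an eigenvalue of $N$ on $T_{\pm}$, we get $\xi=0$. Therefore $L_{\pm}$ is the graph of a holomorphic $2$-form $a_{\pm}$ on $T_{\pm}$. Extended by zero, $a_{+}+a_{-}$ is a holomorphic $2$-form on $X$, and so it is closed. The $B$-field transformation by $-a_{+}-a_{-}$ is thus an automorphism of the Courant algebroid $T\oplus T^{*}$. It carries $L_{\pm}$ to $T_{\pm}$ and does not change $\sigma$. After this transformation $\cJ=\pm i$ on $T_{\pm}$, so $\cJ$ has the form (\ref{normal}).

The $(-i)$-eigenbundle of (\ref{normal}) is
$$
T_{-}\oplus\left\{\xi+\tfrac{i}{2}\sigma_{+}\xi:\ \xi\in T_{+}^{*}\right\}.
$$
It is involutive, and it meets $T$ in $T_{-}$. Choose local holomorphic coordinates $(z,w)$ in which $T_{+}$ is spanned by the $\partial_{z_{j}}$ and $T_{-}$ by the $\partial_{w_{l}}$. Then
$$
\left[\partial_{w_{l}},\,dz_{j}+\tfrac{i}{2}\sigma_{+}dz_{j}\right]=\tfrac{i}{2}\left[\partial_{w_{l}},\sigma_{+}dz_{j}\right]\in T_{+}\cap T_{-}=0 .
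$$
So $\sigma_{+}$ does not depend on $w$. In the same way, using the other eigenbundle, $\sigma_{-}$ does not depend on $z$. Since $\sigma$ is Poisson, so are $\sigma_{+}$ and $\sigma_{-}$. The last claim follows from Theorem \ref{beauville}.
\end{proof}

\section{Flat twists and their deformations}\label{flat}

\subsection{The construction}

Let $(B,\omega_{B})$ be a compact K\"ahler manifold of dimension $r\geq1$, and let $\rho:\pi_{1}(B)\rightarrow\PSL(\C)$ be a homomorphism. Consider the flat bundle
$$
\pi:X_{\rho}=(\tilde B\times\PP)/\pi_{1}(B)\rightarrow B ,
$$
with its complex structure $I$. Its tangent bundle is the sum of the horizontal and the vertical foliation. Let $J$ be the complex structure equal to $I$ on the first and to $-I$ on the second. We decompose $d=d_{h}+d_{v}$ and $d^{c}_{I}=d^{c}_{h}+d^{c}_{v}$ accordingly, so that $d^{c}_{J}=d^{c}_{h}-d^{c}_{v}$.

Choose a smooth family of round metrics on the fibres. It is a Hermitian metric on the vertical tangent bundle, whose curvature form $\kappa$ is closed, of type $(1,1)$ and positive on the fibres. For a large constant $A$, the form $A\pi^{*}\omega_{B}+\kappa$ is K\"ahler, and the closed form $F=A\pi^{*}\omega_{B}-\kappa$ is positive on the horizontal leaves. Let $\omega_{h}$ be the purely horizontal component of $F$, and let $-\omega_{v}$ be its purely vertical component. Then $\omega_{I}=\omega_{h}+\omega_{v}$ defines a metric $g$ which is Hermitian for $I$ and $J$, with $\omega_{J}=\omega_{h}-\omega_{v}$.

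Locally $F=dd^{c}_{I}K$, so that $\omega_{h}=d_{h}d_{h}^{c}K$ and $\omega_{v}=-d_{v}d_{v}^{c}K$. Therefore
$$
d^{c}_{I}\omega_{I}=d^{c}_{v}\omega_{h}+d^{c}_{h}\omega_{v}=-d^{c}_{J}\omega_{J},\qquad dd^{c}_{I}\omega_{I}=d_{v}d^{c}_{v}\omega_{h}+d_{h}d^{c}_{h}\omega_{v}=0 .
$$
So $(g,I,J)$ is generalized K\"ahler. Its torsion is exact, because $X_{\rho}$ is K\"ahler.

\begin{defn}
We call $(X_{\rho},g,I,J)$ the flat twist of $B\times\PP$ by $\rho$.
\end{defn}

By convexity, its deformation class does not depend on the choices made in the definition of $g$. For $r=1$, generalized K\"ahler structures on these manifolds were constructed in \cite{AG}.

\subsection{The holonomy is a deformation invariant}

\begin{prop}\label{invariant}
Assume that $c_{1}(B)^{r}\neq0$ in $H^{2r}(B,\R)$. Let $(g_{t},I_{t},J_{t})$ be any deformation of the flat twist by $\rho$, on the manifold $M$ underlying $X_{\rho}$. Then, for every $t$, the following holds.

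i) The endomorphism $N_{t}$ has characteristic polynomial $(x-i)^{r}(x+i)$.

ii) The leaves of $E_{-i}^{t}$ are the fibres of a fibration of $M$ by rational curves, and $E_{i}^{t}$ is a flat holomorphic connection on this fibration.

iii) The holonomies of these connections, suitably conjugated, form a continuous path $\rho_{t}$ in $\mathrm{Hom}(\pi_{1}(M),\PSL(\C))$ with $\rho_{0}=\rho$.
\end{prop}

\begin{proof}
By Corollary \ref{persist}, $N_{t}$ is defined for all $t$, and it is smooth in $t$ by Lemma \ref{eigen} iii).

i) By Lemma \ref{eigen} iv), the claim holds at $t=0$, where $E_{i}$ is horizontal and $E_{-i}$ is vertical. It is a closed condition. Suppose that it holds on $[0,t_{0}]$. For $t$ near $t_{0}$, the spectrum of $N_{t}$ consists of one simple eigenvalue near $-i$ and of eigenvalues near $i$. By Lemma \ref{eigen} ii), the simple eigenvalue equals $-i$. Let $W_{t}$ be the sum of the generalized eigenbundles for the other eigenvalues. These bundles have rank $r$ and vary continuously on an interval which contains $0$. Hence $c_{1}(W_{t})=\pi^{*}c_{1}(B)$. The map $\pi^{*}$ is injective on real cohomology by the Leray--Hirsch theorem, so
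\begin{equation}\label{nonzero}
c_{1}(W_{t})^{r}\neq0 .
\end{equation}
Write $W_{t}=E_{i}^{t}\oplus E'$. By Lemma \ref{eigen} ii), $c_{1}(W_{t})=c_{1}(E_{i}^{t})$. By Lemma \ref{eigen} i), $E_{i}^{t}$ is the normal bundle of the holomorphic foliation $E'\oplus E_{-i}^{t}$. If $E'\neq0$, then $E_{i}^{t}$ has rank less than $r$, and Bott's theorem contradicts (\ref{nonzero}). So $E'=0$, and i) holds near $t_{0}$. This proves i) for all $t$.

ii) The line bundles $E_{-i}^{t}$ define a smooth foliation of $M\times\R$ by surfaces, tangent to the slices $M\times\{t\}$. By Reeb's stability theorem, a spherical leaf has a saturated product neighbourhood. So the union of the spherical leaves is open. Let $U$ be its connected component which contains $M\times\{0\}$. All leaves in $U$, with their complex orientations, are homologous in $M$.

We claim that $U$ is closed. Let $(x_{j},t_{j})\in U$ converge to $(x,t)$, and let $C_{j}$ be the leaf through $(x_{j},t_{j})$. The area of $C_{j}$, for a smooth family of K\"ahler metrics defined near $t$, is cohomological and hence bounded. By Gromov compactness, a subsequence of the $C_{j}$ converges to a connected union of non-constant $I_{t}$-holomorphic spheres which contains $x$. Each of these spheres is tangent to $E_{-i}^{t}$, since away from finitely many points it is a $C^{1}$-limit of reparametrizations of the $C_{j}$. So there is a non-constant holomorphic map from $\PP$ to the leaf through $(x,t)$. This leaf is therefore compact and of genus zero, and $(x,t)\in U$.

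Thus $U=M\times\R$. All leaves are spheres with product neighbourhoods, so they are the fibres of a smooth bundle $M\times\R\rightarrow\mathcal B$. The foliation $E_{i}^{t}$ is transverse to the compact fibres, and is therefore a flat connection. Its parallel transport is biholomorphic, since $E_{i}^{t}$ and $E_{-i}^{t}$ are complementary holomorphic foliations.

iii) The map $\mathcal B\rightarrow\R$ is a proper submersion. By Ehresmann's theorem, we may identify all the fibrations in ii) with $\pi:M\rightarrow B$, by an isotopy of $M$. We obtain a smooth family of flat connections on a fixed sphere bundle. On the fibre $S$ over a base point we obtain a smooth family $j_{t}$ of complex structures, and $j_{t}$ is preserved by the holonomy at time $t$. The biholomorphisms $(S,j_{t})\rightarrow\PP$ which send three fixed points to $0,1,\infty$ depend continuously on $t$ \cite{AB}. Conjugating the holonomy by them gives the path $\rho_{t}$.
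\end{proof}

\begin{thm}\label{criterion}
Let $B$ be a compact K\"ahler manifold of dimension $r$ with $c_{1}(B)^{r}\neq0$. The flat twist by $\rho$ can be deformed to a generalized K\"ahler structure with $H=0$ if and only if $\rho$ can be joined, in $\mathrm{Hom}(\pi_{1}(B),\PSL(\C))$, to a homomorphism with values in $\mathrm{PSU}(2)$.
\end{thm}

\begin{proof}
Consider a deformation with $H_{1}=0$. By Lemma \ref{eigen} v), $g_{1}$ is locally the Riemannian product of the leaves of $E_{i}^{1}$ and $E_{-i}^{1}$. So the holonomy $\rho_{1}$ of Proposition \ref{invariant} acts by isometries of a metric on the sphere. Its image is relatively compact, and hence conjugate into $\mathrm{PSU}(2)$. As $\PSL(\C)$ is connected, we get the required path.

Conversely, let $\rho_{t}$ be a path from $\rho$ to a unitary homomorphism. We may take it smooth, since the space of homomorphisms is a real algebraic set. The construction of the flat twist can be carried out smoothly in $t$, with one constant $A$. By Ehresmann's theorem it gives a deformation on a fixed manifold. For $\rho_{1}$, the local product of $\omega_{B}$ with the invariant round metric is K\"ahler for both $I$ and $J$. It is joined to the metric of the flat twist by a segment of generalized K\"ahler metrics.
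\end{proof}

\section{Applications, comments and examples}\label{examples}

\subsection{Rigid flat twists}

We use two theorems of Weil \cite{weil}. First, if $\Gamma$ is an irreducible cocompact lattice in $\mathrm{SL}_{2}(\R)^{m}$ with $m\geq2$, then $H^{1}(\Gamma,\mathfrak{sl}_{2}(\R)^{m})=0$ for the adjoint action. Second, if $\rho$ is a homomorphism from a finitely generated group to a Lie group and $H^{1}(\Gamma,\mathrm{Ad}\,\rho)=0$, then the conjugacy class of $\rho$ is open in the space of homomorphisms.

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\geq\max(n,k)$. Choose a totally real number field $\mathbb K$ of degree $m$ without non-trivial automorphisms, for instance one whose Galois closure has group $S_{m}$. Its embeddings $\tau_{1},\dots,\tau_{m}$ into $\R$ have distinct images. Choose a quaternion division algebra over $\mathbb K$ which splits at all real places. The elements of norm one of an order form an irreducible cocompact lattice in $\mathrm{SL}_{2}(\R)^{m}$. Let $\Gamma$ be a torsion-free subgroup of finite index. Then the quotient $Y$ of the product of $m$ upper half-planes by $\Gamma$ is a projective manifold with ample canonical bundle.

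Let $\rho_{j}:\Gamma\rightarrow\PSL(\C)$ be induced by the $j$-th projection. A flat complex vector bundle on a compact manifold becomes smoothly trivial on a finite cover \cite{DS}. So, after passing to a smaller $\Gamma$, we may assume that the $\PP$-bundles of the $\rho_{j}$ over $Y$ are smoothly trivial.

Let $B\subset Y$ be a smooth complete intersection of very ample divisors, of dimension $r=n-1\geq2$. By the Lefschetz theorem $\pi_{1}(B)=\Gamma$. By adjunction $K_{B}$ is ample, so $c_{1}(B)^{r}\neq0$. The flat twists by $\rho_{1},\dots,\rho_{k}$ are generalized K\"ahler structures with exact torsion on $M=B\times S^{2}$.

By Weil's first theorem, $H^{1}(\Gamma,\mathrm{Ad}\,\rho_{j})=0$, where the coefficients are $\mathfrak{sl}_{2}(\C)$. By the second, the conjugacy class of $\rho_{j}$ is open in $\mathrm{Hom}(\Gamma,\PSL(\C))$. By Borel's density theorem $\rho_{j}$ has Zariski dense image, so its conjugacy class is also closed. Hence this class is a connected component. It contains no unitary homomorphism, because a Zariski dense subgroup of $\PSL(\R)$ is not relatively compact. Claim i) follows from Theorem \ref{criterion}.

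For claim ii), let $\mathrm{trd}$ denote the reduced trace, and let $\mathbb K'\subset\mathbb K$ be the field generated by the numbers $\mathrm{trd}(\gamma)^{2}$, $\gamma\in\Gamma$. If $\mathbb K'\neq\mathbb K$, two distinct embeddings agree on $\mathbb K'$. The squares of the traces in two distinct factors then agree on $\Gamma$, which contradicts the Zariski density of $\Gamma$ in $\mathrm{SL}_{2}(\R)^{m}$. So $\mathbb K'=\mathbb K$. Since $\mathrm{tr}\,\mathrm{Ad}\,\rho_{j}(\gamma)=\tau_{j}(\mathrm{trd}(\gamma)^{2}-1)$, the traces of $\mathrm{Ad}\,\rho_{j}(\Gamma)$ generate the field $\tau_{j}(\mathbb K)$.

Suppose that the flat twist by $\rho_{j}$ can be deformed to the pull-back of the flat twist by $\rho_{l}$ under a diffeomorphism $f$. By Lemma \ref{eigen} iv) and Proposition \ref{invariant}, $\rho_{l}\circ f_{*}$ lies in the component of $\rho_{j}$, and so it is conjugate to $\rho_{j}$. Then $\tau_{j}(\mathbb K)=\tau_{l}(\mathbb K)$, and $j=l$.
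\end{proof}

\begin{rem}{\rm
The manifold $B\times S^{2}$ also carries the product K\"ahler structure, and each $(M,I)$ above is projective. So the obstruction in Theorem \ref{main} belongs to the generalized K\"ahler structure, and not to the underlying smooth or complex manifold. For a single six-dimensional example one may take for $B$ any compact quotient of the bidisc by a torsion-free irreducible lattice, and for $\rho$ the projection to one factor.}
\end{rem}

\subsection{Simply connected manifolds}

The invariant of Section \ref{flat} comes from the fundamental group. In the simply connected case Theorem \ref{structure} has the following consequences.

\begin{cor}\label{simply}
Let $(M,g,I,J)$ be a compact simply connected generalized K\"ahler manifold with exact torsion.

i) If $(M,I)$ is not a product of complex manifolds of positive dimension, for instance if $b_{2}(M)=1$, then the structure is of symplectic type up to a $B$-field.

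ii) If $IJ=JI$, then the structure can be deformed to one with $H=0$, keeping $I$ and $J$ fixed.
\end{cor}

\begin{proof}
By Theorem \ref{structure}, $(M,I)=Y_{+}\times Y_{-}$, and the factors are compact and K\"ahler. In case i), one of the bundles $T_{\pm}$ is zero. By (\ref{normal}), one eigenbundle of $\cJ$ is then transverse to $T^{*}$. Under the identification $\mathcal E=(TM)^{\C}$, this means that $T^{0,1}_{I}M$ is transverse to $T^{1,0}_{J}M$ or to $T^{0,1}_{J}M$. So $I+J$ or $I-J$ is invertible.

In case ii), $J=\pm I$ on $Y_{\pm}$ by Lemma \ref{eigen} iv). A product of K\"ahler metrics on the factors is generalized K\"ahler for $(I,J)$, with $H=0$, and the segment joining it to $g$ is a deformation.
\end{proof}

\begin{rem}\label{open}{\rm
We do not know whether every compact generalized K\"ahler structure of symplectic type is a deformation of a K\"ahler structure. Our invariant gives no information there. The related question of connectedness, for a fixed complex structure, Poisson tensor and cohomology class, is raised in \cite{streets} and settled there for Calabi--Yau manifolds. We have not settled it in general. We also do not know whether the conclusion of Corollary \ref{simply} ii) holds, with $I$ and $J$ allowed to vary, without the assumption $IJ=JI$.}
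\end{rem}

\end{document}
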